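\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Per}{\mathbf{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
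\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Green's functions on hyperbolic space and periods]{Special values of Green's functions on hyperbolic space\\ and periods of Hilbert modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrero, Imamo\=glu, von Pippich and Schwagenscheidt evaluated Green's functions on hyperbolic $3$-space after averaging both variables over special points and eliminating a space of cusp forms. We keep one special point fixed and impose no condition on cusp forms. We express the resulting values as integrals of meromorphic Hilbert modular forms over real quadratic fields, and deduce that they are quotients of periods in the sense of Kontsevich and Zagier. For the Picard group this applies to infinitely many individual values at every even spectral parameter $s\geq 2$. The results hold for Lorentzian lattices in every odd hyperbolic dimension $\geq 3$.
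\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross and Zagier \cite{GZ} conjectured that certain combinations of values of higher Green's functions at CM points of a modular curve are algebraic multiples of logarithms of algebraic numbers. An averaged form was established in \cite{GKZ}, and the conjecture is now a theorem of Li \cite{Li} and of Bruinier, Li and Yang \cite{BLY}. The combinations in question come from Hecke operators that annihilate a space of cusp forms. Without such an operator one does not expect a logarithm, but the values still have a meaning in algebraic geometry. Brown and Fonseca \cite{BF} identified them as single-valued periods of meromorphic modular forms.

Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS} asked what remains of this on hyperbolic $3$-space $\H^3$, whose quotients are not algebraic varieties. They obtained linear forms in logarithms under two restrictions. Both variables have to be averaged over special points, and a space of cusp forms has to vanish or be eliminated by a linear relation. The second restriction is also present in the work of Alfes, Funke, Herrero and Imamo\=glu \cite{AFHI} on pairs of a point and a hypersurface. The arithmetic nature of the values at an individual point is left open in \cite{HIPS}.

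In this work we show that these values come from algebraic geometry. The relevant varieties are Hilbert modular surfaces for auxiliary \emph{real} quadratic fields, which depend on the special point.

We now state the results. Let $K$ be an imaginary quadratic field with different $\mathfrak d_K$, and let $\Gamma=\PSL_2(\mathcal O_K)$ act on $\H^3=\{z+rj: z\in\C,\ r>0\}$. In the normalization of \cite{HIPS}, the Green's function is given for $s>1$ by
\begin{equation}\label{eq green}
G_s(P_1,P_2)=\pi\sum_{\gamma\in\Gamma}\varphi_s\big(\cosh d(P_1,\gamma P_2)\big),\qquad
\varphi_s(t)=\frac{(t+\sqrt{t^2-1})^{-s}}{\sqrt{t^2-1}}.
\end{equation}
A point $z+rj$ is \emph{special} if $z\in K$ and $r^2\in\Q$. For $m\in\Q_{>0}$, let $L_m^+$ be the set of matrices $X=\left(\begin{smallmatrix}a&b\\ \overline b&c\end{smallmatrix}\right)$ of determinant $m$ with $a,c\in\N$ and $b\in\mathfrak d_K^{-1}$. Each of them defines a special point $P_X=(b+\sqrt m\,j)/c$, and we put
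\[
\tr_m\big(G_s(\,\cdot\,,P)\big)=\sum_{X\in\Gamma\backslash L_m^+}\frac{1}{|\Gamma_X|}G_s(P_X,P).
\]
We write $\Per$ for the field of fractions of the ring of periods of Kontsevich and Zagier \cite{KZ}. It is a countable subfield of $\C$.

\begin{theorem}\label{thm bianchi}
Let $K$ be any imaginary quadratic field and $s\geq2$ any even integer. For every special point $P=z+rj$ and every $m\in\Q_{>0}$ with $r\sqrt m\notin\Q$, we have
\[
\tr_m\big(G_s(\,\cdot\,,P)\big)\in\Per .
\]
\end{theorem}

The condition $r\sqrt m\notin\Q$ is the non-square condition of \cite[Theorem~1.1]{HIPS}. If $L_m^+$ is a single class, no average remains. By \cite[Example~1.3]{HIPS} this happens for $K=\Q(i)$ and $m\in\{1,\frac12\}$.

\begin{corollary}\label{cor picard}
Let $\Gamma=\PSL_2(\Z[i])$, let $s\geq 2$ be even, and let $P=z+rj$ be a special point. If $r\notin\Q$, the individual value $G_s(j,P)$ is a quotient of two periods. If $r\notin\sqrt2\,\Q$, the same is true of $G_s\big(\frac{1+i}{2}+\frac{\sqrt2}{2}j,P\big)$.
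\end{corollary}

Theorem~\ref{thm bianchi} follows from an integral formula that holds in every odd dimension $2\ell+3$, where $\ell\geq0$. The Green's function and its traces $\tr_{m,\phi}$, weighted by a congruence function $\phi$, are defined in this generality in Section~\ref{sec green}. The other side of the formula involves series
\begin{equation}\label{eq Phi intro}
\Phi(z_1,z_2)=\sum_{\substack{M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\\ \det M=\mu}}\frac{\beta(M)}{\big(Az_1+B-z_2(Cz_1+D)\big)^{s+1}} .
\end{equation}
Here $M$ runs over the matrices over a real quadratic field whose Galois conjugate equals their adjugate, and $\beta$ is a rational-valued congruence function. These are meromorphic Hilbert modular forms with poles along Hirzebruch--Zagier curves. They can be integrated over $2$-chains $\Sigma=\sum\sigma\otimes p_\sigma$ with polynomial coefficients, by
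\[
\int_\Sigma\omega_\Phi=\sum_\sigma\int_\sigma\Phi(z_1,z_2)\,p_\sigma(z_1,z_2)\,dz_1\wedge dz_2 .
\]

\begin{theorem}\label{thm main}
Let $(V,Q)$ be a rational quadratic space of signature $(1,2\ell+3)$ and let $s\geq\ell+2$ be an integer. Let $\phi:V\to\Qbar$ be a congruence function with $\phi(-X)=(-1)^{s-\ell}\phi(X)$. Let $P=P_{X_0}$ be a special point, and let $m\in\Q_{>0}$ be such that $\mu=m/Q(X_0)$ is not a square. Then
\begin{equation}\label{eq main}
\tr_{m,\phi}\big(G_s(\,\cdot\,,P)\big)=c_0\,\pi+\sum_{\nu=1}^{n}c_\nu\,\Im\int_{\Sigma_\nu}\omega_{\Phi_\nu}
\end{equation}
with $c_0,\dots,c_n\in\Qbar$, where the following hold.
\begin{enumerate}
\item Each $\Phi_\nu$ is a series \eqref{eq Phi intro} with compact polar divisor. It is the only meromorphic cusp form with its principal parts whose integrals over all compact cycles are real.
\item Each $\Sigma_\nu$ is a semi-algebraic chain on the corresponding Hilbert modular surface. It avoids the poles, and its boundary lies on modular curves.
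\item Each integral in \eqref{eq main} lies in $\Per$. Hence so does the trace.
\end{enumerate}
\end{theorem}

For $\ell=0$ and odd $\phi$, the theorem covers the twisted traces of \cite{HIPS} at every odd $s\geq3$.

\begin{example}\label{ex intro}
For the Picard group, $G_s\big(j,\frac{1+i}{2}+\frac{\sqrt2}{2}j\big)$ is computed in \cite{HIPS} for $s=2$ and $s=4$. For every even $s\geq2$, a single form $\Phi$ over $\Q(\sqrt3)$ gives
\[
G_s\Big(j,\frac{1+i}{2}+\frac{\sqrt2}{2}j\Big)=-\frac{12\,s}{2^{(s+3)/2}}\,\Im\int_\Sigma\omega_\Phi .
\]
We write down $\Phi$ in Section~\ref{sec example}.
\end{example}

The proof of Theorem~\ref{thm main} uses no regularized theta lifts. It has four steps.
\begin{enumerate}
\item The trace is an infinite sum of coefficients $c_h(a^2-\mu)$, where $h$ is a theta series of the definite space $X_0^\perp$. Up to unary theta functions, we write $h$ as a sum of products of a unary theta function and an Eisenstein series. This replaces the Lorentzian quadric $Q(X)=m$ by quadrics $a^2-\Delta b^2-\alpha\delta=\mu$ of signature $(2,2)$. We arrange that $\mu$ is not a norm from $\Q(\sqrt\Delta)$. See Theorem~\ref{thm reduction}.
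\item Each new quadric defines a form $\Phi$ over $\Q(\sqrt\Delta)$. The imaginary part of $\omega_\Phi$ has an explicit invariant primitive $\eta$. Integrating $\eta$ from $0$ to $i\infty$ along the diagonal produces the Green's kernel of hyperbolic space, term by term. See Theorem~\ref{thm diagonal}.
\item The path of integration bounds a chain on the Hilbert modular surface, so Stokes' theorem yields \eqref{eq main}. See Theorem~\ref{thm stokes}.
\item The form $\Phi$ need not be defined over $\Qbar$. However, the existence of $\eta$ determines it by linear equations whose coefficients lie in $\Per$. See Theorem~\ref{thm periods}.
\end{enumerate}

\begin{remark}
We indicate the closest earlier work. When the cusp forms are eliminated, the method of \cite{HIPS} expresses a single trace through coefficients of harmonic Maass forms of half-integral weight. Such coefficients were related to periods by Bruinier \cite{Br} and by Alfes, Bruinier and Schwagenscheidt \cite{ABS}. In the presence of cusp forms this method leaves an additional Petersson product, which those results do not evaluate.

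The series \eqref{eq Phi intro} are meromorphic versions of Zagier's forms \cite{Za} and were studied in \cite{ADKS,De}. Constructions related to our primitive appear in \cite{Ze,Ki}. Step (1) adapts the Rankin--Selberg argument of Borisov and Gunnells \cite{BG} to half-integral weight. Behind it lies Shintani's description of such forms by geodesic cycles \cite{Shi}. Step (3) is in the spirit of the capped cycles of Funke and Millson \cite{FM}. The normalization in step (4) is the classical one for differentials of the third kind.
\end{remark}

\begin{remark}
We do not determine $G_s(P_1,P_2)$ for two arbitrary special points: the first variable is still summed over a congruence class. The opposite parity of $s$, square values of $\mu$, and even dimensions are not treated. We prove no transcendence statement.
\end{remark}

The paper is organized as follows. Section~\ref{sec prelim} fixes notation and collects the results we quote on modular forms. Section~\ref{sec products} contains step (1) and Section~\ref{sec hilbert} contains step (2). In Section~\ref{sec traces} we carry out steps (3) and (4) and work out Example~\ref{ex intro}.

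\section{Preliminaries}\label{sec prelim}

\subsection{Green's functions and their traces}\label{sec green}

A \emph{congruence function} on a finite-dimensional $\Q$-vector space is a function that is supported on a lattice and invariant under translation by a sublattice of finite index.

Let $(V,Q)$ have signature $(1,2\ell+3)$, with bilinear form normalized by $(X,X)=2Q(X)$. Fix a component $V^+$ of $\{X\in V\otimes\R:Q(X)>0\}$. The rays $P_X=\R_{>0}X$ in $V^+$ form the hyperbolic space $\H^{2\ell+3}$, with
\[
\cosh d(P_{X_1},P_{X_2})=\frac{(X_1,X_2)}{2\sqrt{Q(X_1)Q(X_2)}} .
\]
The special points are the rational rays. Put
\[
\varphi_{s,\ell}(t)=\Big(-\frac{d}{dt}\Big)^{\ell}\varphi_s(t).
\]
Up to a constant, this is the free Green's kernel on $\H^{2\ell+3}$ for the eigenvalue $(\ell+1)^2-s^2$. Let $\Gamma\subset\mathrm O(V)$ be an arithmetic group preserving $V^+$. We define $G_s$ by \eqref{eq green}, with $\varphi_{s,\ell}$ in place of $\varphi_s$. The series converges absolutely for $s>\ell+1$.

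Let $V_m^+$ be the set of rational $X\in V^+$ with $Q(X)=m$. For a $\Gamma$-invariant congruence function $\phi$ we put
\begin{equation}\label{eq trace}
\tr_{m,\phi}\big(G_s(\,\cdot\,,P)\big)=\sum_{X\in\Gamma\backslash V_m^+}\frac{\phi(X)}{|\Gamma_X|}G_s(P_X,P)
=\pi\sum_{X\in V_m^+}\phi(X)\,\varphi_{s,\ell}\big(\cosh d(P_X,P)\big).
\end{equation}
In the setting of Theorem~\ref{thm bianchi}, $V$ is the space of hermitian $2\times2$ matrices over $K$, we have $Q=\det$, and $\phi$ is the characteristic function of a lattice.

\subsection{Modular forms of half-integral weight}\label{sec modular}

Let $\mathcal M$ be the space of holomorphic modular forms $h=\sum_{n\in\Q}c_h(n)q^n$ of weight $\ell+3/2$ on arbitrary congruence subgroups, and let $\mathcal S$ be the subspace of cusp forms. The slash action of the metaplectic cover of $\SL_2(\Q)$ extends to a smooth admissible action of $\Mp_2(\mathbb A_f)$ on $\mathcal M$.

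For $\Delta\in\Q_{>0}$, let $\Theta_\Delta$ be the space of weight $1/2$ series $\sum_{b\in\Q}\psi(b)q^{\Delta b^2}$, where $\psi$ is an even congruence function. If $\ell=0$, let $\mathcal U\subset\mathcal S$ be spanned by the series $\sum_b\psi(b)\,b\,q^{\Delta b^2}$, for all $\Delta$ and all odd $\psi$. If $\ell>0$, put $\mathcal U=0$. Let $\mathcal S^0$ be the orthogonal complement of $\mathcal U$ in $\mathcal S$. All these spaces are stable under the metaplectic group. Since $\mathcal S^0$ is unitary, it is a direct sum of irreducible representations $\sigma=\otimes_p\sigma_p$.

We use the following known facts.
\begin{enumerate}[(a)]
\item (Hecke \cite{He}.) Every holomorphic modular form of weight $\ell+1$ on a congruence subgroup is the sum of a cusp form and an Eisenstein series. The space $\mathcal E$ of holomorphic Eisenstein series of this weight is stable under $\SL_2(\Q)$. Each $E\in\mathcal E$ has an expansion
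\begin{equation}\label{eq eisenstein}
E=c_E(0)+\sum_{\alpha,\delta>0}\lambda(\alpha,\delta)\,\alpha^\ell q^{\alpha\delta},
\end{equation}
where $\lambda$ is a congruence function on $\Q^2$ with $\lambda(-\alpha,-\delta)=(-1)^{\ell+1}\lambda(\alpha,\delta)$.

\item (Shimura \cite{Sh}; see \cite{Ci} for cuspidality when $\ell=0$.) Let $h\in\mathcal S^0$ be a form on $\Gamma_0(N)$ with character $\chi$ which is an eigenform of almost all $T(p^2)$. After enlarging $N$, its eigenvalues for $p\nmid N$ are the coefficients $a_g(p)$ of a cuspidal newform $g$ of weight $2\ell+2$. Let $\Delta\in\N$ and $\chi_\Delta=\chi\cdot\big(\frac{(-1)^{\ell+1}\Delta}{\cdot}\big)$. For every Dirichlet character $\psi$ whose modulus is divisible by $N\Delta$,
\begin{equation}\label{eq shimura}
L(\chi_\Delta\psi,w-\ell)\sum_{n\geq1}\frac{c_h(\Delta n^2)\psi(n)}{n^w}=c_h(\Delta)\sum_{n\geq1}\frac{a_g(n)\psi(n)}{n^w}.
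\end{equation}

\item The genuine unitary principal series of $\Mp_2(\Q_p)$ are irreducible \cite{Wa}. By (b) and Deligne's bound $|a_g(p)|\leq2p^{\ell+1/2}$, if $\sigma\subset\mathcal S^0$ is irreducible then $\sigma_p$ is such a representation for almost all $p$.

\item (Rohrlich \cite{Ro}.) Let $g$ be a newform of weight $2$ and let $p$ be a prime not dividing its level. Then $L(g\otimes\psi,1)\neq0$ for all but finitely many primitive characters $\psi$ of $p$-power conductor.
\end{enumerate}

\subsection{Periods}\label{sec periods}

All semi-algebraic sets are defined over $\Qbar\cap\R$. Consider a smooth variety over $\Qbar\subset\C$ and a regular differential form on it, defined over $\Qbar$. The integral of this form over a relatively compact oriented semi-algebraic set is a period; see \cite{KZ} and \cite[Chapter~12]{HM}. The field $\Per$ contains $\Qbar$ and $\pi$, and it is stable under complex conjugation.

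\section{Products of theta functions and Eisenstein series}\label{sec products}

From now on we fix a non-square $\mu\in\Q_{>0}$ and an integer $s\geq\ell+2$. We call $\Delta\in\Q_{>0}$ \emph{admissible} if
\[
a^2-\Delta b^2=\mu
\]
has no rational solution. This depends only on the square class of $\Delta$, and it implies that $\Delta$ is not a square. There are infinitely many odd primes $p$ at which $\mu$ is a non-square unit. We call them \emph{inert}. If $p$ is inert and $v_p(\Delta)$ is odd, then $(\mu,\Delta)_p=-1$, so $\Delta$ is admissible.

\subsection{A spanning result}

Let $\mathcal B\subset\mathcal M$ be spanned by the products $\theta E$, where $E\in\mathcal E$ and $\theta\in\Theta_\Delta$ with $\Delta$ admissible. It is a subrepresentation of $\mathcal M$.

\begin{lemma}\label{lem rankin}
No irreducible subrepresentation $\sigma\subset\mathcal S^0$ is orthogonal to $\mathcal B$.
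\end{lemma}

\begin{proof}
We first find a form in $\sigma$ with a non-zero coefficient of admissible index. By (c), there is an inert prime $p$ for which $\sigma_p$ is a full principal series. The vectors supported on the big Bruhat cell form a copy of $C_c^\infty(\Q_p)$, on which the unipotent subgroup acts by translation. Choose the vector whose Fourier transform is the characteristic function of $p\Z_p^\times$. Let $h\in\sigma$ be a non-zero pure tensor with this $p$-component. The unipotent element with entry $x\in\Q_p$ multiplies $c_h(n)$ by the value at $nx$ of an additive character of conductor $\Z_p$. Hence $c_h(n)=0$ unless $v_p(n)=1$. In particular $c_h(\Delta)\neq0$ for some admissible $\Delta$.

For a suitable $N_1\in\N$, the form $h(N_1^2\tau)\in\sigma$ is modular on some $\Gamma_1(N)$. Decomposing it under $\Gamma_0(N)$, we may assume that $h\in\sigma$ is a form on $\Gamma_0(N)$ with a character $\chi$, and that $c_h(\Delta)\neq0$ for an admissible $\Delta\in\N$. As $\sigma$ is irreducible, $h$ is an eigenform of almost all $T(p^2)$. Let $g$ be as in (b).

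Choose a prime $p_0\nmid N\Delta$ and a non-trivial even character $\psi$ of $p_0$-power conductor with $L(g\otimes\overline\psi,2\ell+1)\neq0$. For $\ell=0$ this is possible by (d). For $\ell\geq1$ the Euler product converges absolutely at $2\ell+1$, so any such character will do. Regard $\psi$ as an imprimitive character whose modulus is divisible by $N\Delta$. By Deligne's bound, removing finitely many Euler factors preserves the non-vanishing.

Put $\theta=\sum_{n\in\Z}\psi(n)q^{\Delta n^2}\in\Theta_\Delta$ and $\varepsilon=\chi_\Delta\overline\psi$. Choose a common level $N'$ for $h$, $\theta$ and $\varepsilon$, with the same prime factors as the modulus of $\psi$, and let
\[
E(\tau,u)=\sum_{\substack{(c,d)\neq(0,0)\\ N'\mid c}}\frac{\overline\varepsilon(d)\,\Im(\tau)^u}{(c\tau+d)^{\ell+1}|c\tau+d|^{2u}} .
\]
Since $\varepsilon$ is non-trivial, the analytic continuation satisfies $E(\tau,0)\in\mathcal E$. Unfolding shows that the Petersson product $\langle h,\theta E(\,\cdot\,,\overline u)\rangle$ is a non-zero constant times
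\[
\frac{\Gamma(\ell+\frac12+u)}{(4\pi\Delta)^{\ell+1/2+u}}\,L(\varepsilon,\ell+1+2u)\sum_{n\geq1}\frac{c_h(\Delta n^2)\overline\psi(n)}{n^{2\ell+1+2u}} .
\]
By \eqref{eq shimura} and the choice of $\psi$, this does not vanish at $u=0$.
\end{proof}

\begin{proposition}\label{prop span}
Let $(V_1,Q_1)$ be a positive definite rational quadratic space of dimension $2\ell+3$, and let $\phi_1$ be a congruence function on it. Then
\[
\sum_{X\in V_1}\phi_1(X)q^{Q_1(X)}\in\mathcal B+\mathcal U .
\]
\end{proposition}

\begin{proof}
We first show that $\mathcal S^0\subset\mathcal B$. The orthogonal projection $\mathcal M\to\mathcal S^0$ is equivariant, and by Lemma~\ref{lem rankin} it maps $\mathcal B$ onto $\mathcal S^0$. Hence $\mathcal S^0/(\mathcal B\cap\mathcal S^0)$ is a quotient of $\mathcal B/(\mathcal B\cap\mathcal S^0)$, which embeds in $\mathcal M/\mathcal S^0$.

On the constant terms at the cusps, and on $\mathcal U$, the eigenvalues of $T(p^2)$ at primes not dividing the level have the form $\zeta_1+\zeta_2p^{2\ell+1}$ with roots of unity $\zeta_1,\zeta_2$. On $\mathcal S^0$ they are bounded by $2p^{\ell+1/2}$ for almost all $p$. So $\mathcal M/\mathcal S^0$ and $\mathcal S^0$ have no common irreducible subquotient. It follows that $\mathcal S^0\subset\mathcal B$, and therefore $\mathcal S\subset\mathcal B+\mathcal U$.

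Since $\dim V_1\geq3$, the space $V_1\otimes\Q_p$ is isotropic for a large inert prime $p$, and so it represents $p$. By approximation there is $X_1\in V_1$ with $v_p(Q_1(X_1))=1$. Then $\Delta=Q_1(X_1)$ is admissible. The decomposition $V_1=\Q X_1\oplus X_1^\perp$ writes our theta series as a finite sum of products $\theta f$, with $\theta\in\Theta_\Delta$ and $f$ holomorphic of weight $\ell+1$. By (a), each product lies in $\mathcal B+\mathcal S\subset\mathcal B+\mathcal U$.
\end{proof}

\subsection{Rewriting the trace}

Let $\Delta$ be admissible. Let $\beta:\Q^4\to\Q$ be a congruence function with
\begin{equation}\label{eq parity}
\begin{split}
\beta(-a,-b,\alpha,\delta)&=(-1)^{s-\ell}\beta(a,b,\alpha,\delta),\\
\beta(a,b,-\alpha,-\delta)&=(-1)^{\ell+1}\beta(a,b,\alpha,\delta).
\end{split}
\end{equation}
We define
\[
S(\Delta,\beta)=\sum_{\substack{a^2-\Delta b^2-\alpha\delta=\mu\\ a,\alpha,\delta>0}}\beta(a,b,\alpha,\delta)\,\alpha^\ell\,\varphi_{s,\ell}\big(a/\sqrt\mu\big).
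\]
By the divisor bound, the terms with given $a$ contribute $O(a^{\ell-s+\epsilon})$ in absolute value. So the series converges absolutely.

\begin{theorem}\label{thm reduction}
Under the assumptions of Theorem~\ref{thm main}, the number $\pi^{-1}\tr_{m,\phi}(G_s(\,\cdot\,,P))$ is a $\Qbar$-linear combination of $1$ and finitely many sums $S(\Delta,\beta)$.
\end{theorem}

\begin{proof}
By linearity we may assume that $\phi$ is rational-valued. Let $V_1=X_0^\perp$, with the positive definite form $Q_1=-Q/Q(X_0)$. Write $X=aX_0+X_1$ with $X_1\in V_1$. Then $X\in V_m^+$ means that $a>0$ and $Q_1(X_1)=a^2-\mu$, and in this case $\cosh d(P_X,P)=a/\sqrt\mu$.

Averaging $\phi$ under $X_1\mapsto-X_1$ does not change \eqref{eq trace}. We may then write $\phi$ as a finite sum of products $\phi_0(a)\phi_1(X_1)$ of rational-valued congruence functions, with $\phi_1$ even and $\phi_0(-a)=(-1)^{s-\ell}\phi_0(a)$. Thus $\pi^{-1}\tr_{m,\phi}(G_s(\,\cdot\,,P))$ is a finite sum of series
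\begin{equation}\label{eq shifted}
\sum_{a>\sqrt\mu}\phi_0(a)\,c_h(a^2-\mu)\,\varphi_{s,\ell}(a/\sqrt\mu),
\end{equation}
where $h$ is the theta series of $\phi_1$.

Decompose $h$ by Proposition~\ref{prop span}. Since $\Delta$ is admissible, the constant term in \eqref{eq eisenstein} does not contribute to the coefficient of $\theta E$ at $a^2-\mu$. This coefficient is therefore
\[
\sum_{\substack{\Delta b^2+\alpha\delta=a^2-\mu\\ \alpha,\delta>0}}\psi(b)\lambda(\alpha,\delta)\,\alpha^\ell .
\]
The coefficients of $h$ are rational. So we may apply a $\Q$-linear projection $\C\to\Q$ to the values of all the functions $\psi(b)\lambda(\alpha,\delta)$, and of those describing the component in $\mathcal U$, without changing the resulting formula for $c_h(a^2-\mu)$. Each product $\theta E$ then contributes a sum $S(\Delta,\beta)$ to \eqref{eq shifted}.

It remains to treat $\mathcal U$, so let $\ell=0$. Its contribution is a sum of series
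\[
\sum_{\substack{a^2-\Delta b^2=\mu\\ a,b>0}}\phi_0(a)\psi(b)\,b\,\varphi_s(a/\sqrt\mu)
=\frac{\mu^{(s+1)/2}}{\sqrt\Delta}\sum_{\substack{a^2-\Delta b^2=\mu\\ a,b>0}}\frac{\phi_0(a)\psi(b)}{(a+b\sqrt\Delta)^s},
\]
with arbitrary $\Delta\in\Q_{>0}$ and rational-valued $\psi$. If $\Delta$ is a square, the sum is finite. Otherwise, choose a totally positive unit $\varepsilon>1$ of $\Q(\sqrt\Delta)$ that preserves the function $a+b\sqrt\Delta\mapsto\phi_0(a)\psi(b)$. The elements of norm $\mu$ in its support form finitely many orbits under $\varepsilon^{\Z}$. The sum is then a finite combination of geometric series with ratio $\varepsilon^{-s}$. In both cases it is algebraic.
\end{proof}

\section{Meromorphic Hilbert modular forms}\label{sec hilbert}

Put $k=s+1$, so that $k\geq\ell+3$. We fix an admissible $\Delta$ and let $F=\Q(\sqrt\Delta)\subset\R$, with conjugation $x\mapsto x'$. We write $\H$ for the upper half-plane and $z_j=x_j+iy_j$.

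\subsection{The forms and their primitives}

For a real matrix $M=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of positive determinant we put
\[
M(z)=M(z_1,z_2)=Az_1+B-z_2(Cz_1+D).
\]
Its zero set in $\H^2$ is the disc $H_M=\{z_2=Mz_1\}$. The function $M(z_1,\overline z_2)$ has no zeros in $\H^2$. An element $g=(g_1,g_2)\in\SL_2(\R)^2$ acts by $g.M=g_2Mg_1^{-1}$, and
\[
(g.M)(gz)=j(g_1,z_1)^{-1}j(g_2,z_2)^{-1}M(z),
\]
where $j$ is the usual factor of automorphy. If $z=g(i,i)$ and $\|\cdot\|$ is the Euclidean norm, then
\begin{equation}\label{eq norms}
\begin{split}
|M(z_1,z_2)|^2&=y_1y_2\big(\|g^{-1}.M\|^2-2\det M\big),\\
|M(z_1,\overline z_2)|^2&=y_1y_2\big(\|g^{-1}.M\|^2+2\det M\big).
\end{split}
\end{equation}

Let $\W_\R$ be the space of real polynomials of degree at most $k-2$ in each of $z_1,z_2$. The group acts on it by $(p|g)(z)=(j(g_1,z_1)j(g_2,z_2))^{k-2}p(gz)$. For $p\in\W_\R$ we define differential forms on $\H^2\setminus H_M$ by
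\begin{gather*}
\omega_M(p)=\frac{p(z)}{M(z)^k}\,dz_1\wedge dz_2,\qquad \eta_M(p)=\tfrac12\Im(\xi_2-\xi_1),\\
\xi_1=\Big(\int_{\overline z_2}^{z_2}\frac{p(z_1,w)}{M(z_1,w)^k}\,dw\Big)dz_1,\qquad
\xi_2=\Big(\int_{\overline z_1}^{z_1}\frac{p(w,z_2)}{M(w,z_2)^k}\,dw\Big)dz_2 .
\end{gather*}
By the bound on the degree of $p$, each inner differential has only one pole on $\mathbb P^1(\C)$. It has no residue, so the path of integration does not matter. A change of variables gives
\begin{equation}\label{eq equivariance}
g^*\omega_{g.M}(p)=\omega_M(p|g),\qquad g^*\eta_{g.M}(p)=\eta_M(p|g).
\end{equation}

\begin{lemma}\label{lem primitive}
We have $d\eta_M(p)=\Im\omega_M(p)$. The coefficient of $\xi_1$ is a linear combination of the functions
\[
M(z_1,z_2)^{-n}M(z_1,\overline z_2)^{n-k}\qquad(1\leq n\leq k-1),
\]
with coefficients that are polynomials in $z,\overline z$ independent of $M$. The same holds for $\xi_2$, with $M(\overline z_1,z_2)$ in place of $M(z_1,\overline z_2)$.
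\end{lemma}

\begin{proof}
Let $f=p/M^k$, a rational function with real coefficients. Then
\[
d(\xi_2-\xi_1)=2\omega_M(p)-f(\overline z_1,z_2)\,d\overline z_1\wedge dz_2-f(z_1,\overline z_2)\,dz_1\wedge d\overline z_2 .
\]
The last two terms are complex conjugates of each other, which proves the first claim. For the second, substitute $w=tz_2+(1-t)\overline z_2$ and use
\[
\int_0^1\frac{t^{n-1}(1-t)^{k-n-1}}{(tu+(1-t)v)^k}\,dt=\frac{(n-1)!\,(k-n-1)!}{(k-1)!}\,u^{-n}v^{n-k}.\qedhere
\]
\end{proof}

We identify $\Q^4$ with the space $\mathcal V$ of matrices
\[
M=\begin{pmatrix}a+b\sqrt\Delta&\delta/\sqrt\Delta\\ \alpha\sqrt\Delta&a-b\sqrt\Delta\end{pmatrix},\qquad \det M=a^2-\Delta b^2-\alpha\delta .
\]
These are the matrices over $F$ whose conjugate equals their adjugate. Embedded by $g\mapsto(g,g')$, the group $\SL_2(F)$ preserves $\mathcal V$. Let $\mathcal V_\mu$ be the set of $M\in\mathcal V$ of determinant $\mu$. Since $\Delta$ is admissible and $\mu$ is not a square,
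\begin{equation}\label{eq nondegenerate}
BC\neq0\quad\text{and}\quad a^2\neq\mu\qquad\text{for all }M\in\mathcal V_\mu .
\end{equation}

Let $\beta:\mathcal V\to\Q$ be a congruence function with $\beta(-M)=(-1)^k\beta(M)$. This symmetry follows from \eqref{eq parity}. We define
\[
\Phi(z)=\sum_{M\in\mathcal V_\mu}\frac{\beta(M)}{M(z)^k},\qquad \eta(p)=\sum_{M\in\mathcal V_\mu}\beta(M)\,\eta_M(p).
\]
By \eqref{eq nondegenerate} and the divisor bound, there are $O(T^{2+\epsilon})$ non-zero terms with $\|M\|\leq T$. As $k\geq3$, Lemma~\ref{lem primitive} and \eqref{eq norms} show that both series converge locally uniformly, with all derivatives, outside the locally finite union of the discs $H_M$ with $\beta(M)\neq0$.

For a function $f$ we write $\omega_f(p)=f(z)p(z)\,dz_1\wedge dz_2$. Then
\begin{equation}\label{eq exact}
d\eta(p)=\Im\omega_\Phi(p).
\end{equation}
Let $\Gamma_F\subset\SL_2(\mathcal O_F)$ be a principal congruence subgroup of rational level at least $3$ that preserves $\beta$. Then $\Phi$ is a meromorphic Hilbert modular form of parallel weight $k$ for $\Gamma_F$, and $g^*\eta(p)=\eta(p|g)$ for $g\in\Gamma_F$.

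\subsection{Behaviour at the cusps}

By a Siegel set at $\infty$ we mean a region in which $x_1,x_2$ are bounded and $y_1\asymp y_2\asymp y$, with $y$ large. Siegel sets at other cusps are obtained by translation under $\SL_2(F)$.

\begin{lemma}\label{lem decay}
The forms $\Phi$ and $\eta(p)$ have no singularities near the cusps. On every Siegel set their coefficients are $O(y^{-r})$ for all $r$.
\end{lemma}

\begin{proof}
By \eqref{eq equivariance}, translation by $\SL_2(F)$ only changes $\beta$ and $p$. So it suffices to treat $\infty$. By \eqref{eq nondegenerate}, we have $|C|\gg1$ for all terms. Moreover,
\begin{equation}\label{eq low}
\Im(Mz_1)\leq\frac{\mu}{C^2y_1},\qquad \Im(M^{-1}z_2)\leq\frac{\mu}{C^2y_2}.
\end{equation}
Hence there are no singularities when $y_1y_2$ is large.

By Lemma~\ref{lem primitive} and the symmetry between the variables, it is enough to bound
\[
\Phi_n(z)=\sum_{M\in\mathcal V_\mu}\beta(M)\,M(z_1,z_2)^{-n}M(z_1,\overline z_2)^{n-k}\qquad(1\leq n\leq k).
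\]
Write $z=g(i,i)$ with $g$ upper triangular. Then $\|g^{-1}.M\|\geq|C|\sqrt{y_1y_2}$ and $\|g^{-1}.M\|\gg\|M\|/y$. By \eqref{eq norms}, each term is $O(\|M\|^{-k})$, uniformly on the Siegel set. By \eqref{eq low},
\[
\frac{\partial_{x_1}M(z)}{M(z)}=\frac{1}{z_1-M^{-1}z_2}\ll\frac1y,\qquad
\frac{\partial_{x_2}M(z)}{M(z)}=\frac{1}{z_2-Mz_1}\ll\frac1y,\qquad
\frac{\partial_{x_1}\partial_{x_2}M(z)}{M(z)}\ll\frac1{y^2}.
\]
The same bounds hold with $\overline z_2$ in place of $z_2$. So all derivatives of $\Phi_n$ of order $r$ in $x_1,x_2$ are $O(y^{-r})$.

The function $\Phi_n$ is periodic in $(x_1,x_2)$, and we claim that its mean value is zero. The translations in $\Gamma_F$ act freely on $\mathcal V_\mu$, because $C\neq0$. Thus the mean value unfolds to a sum of integrals of single terms over $\R^2$. Each term is a rational function of $z_1$ of degree $-k$. By \eqref{eq low}, its poles lie below the line of integration, so its integral over $x_1$ vanishes.

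A function of mean zero on a fixed torus is bounded by a constant times the supremum of its derivatives of order $r$. This proves the lemma.
\end{proof}

\subsection{The integral along the diagonal}

Let $\iota:\H\to\H^2$ be the diagonal embedding. Since $\iota^*\omega_M(p)=0$, the form $\iota^*\eta_M(p)$ is closed. It extends smoothly to $\H\cup\mathbb P^1(\R)$, away from the fixed points of $M$, and it vanishes at the boundary. At finite boundary points this is clear from the definition, and at $\infty$ it follows from \eqref{eq equivariance}.

Let $\gamma_0$ be the path from $0$ to $i\infty$ along the imaginary axis, with small detours around any singularities. Put
\[
p_0=(z_1-z_2)^{k-2-\ell}.
\]

\begin{lemma}\label{lem local}
Let $M$ be a real matrix with determinant $\mu$, trace $2a\geq0$, $a^2\neq\mu$ and $BC\neq0$.
\begin{enumerate}
\item If $a^2<\mu$, then for every $p\in\W_\R$ the integral of $\iota^*\eta_M(p)$ around the fixed point of $M$ in $\H$ vanishes.
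\item If $BC<0$, then $\int_{\gamma_0}\iota^*\eta_M(p_0)=0$.
\item If $BC>0$, then
\[
\int_{\gamma_0}\iota^*\eta_M(p_0)=-\frac{\pi\,(s-\ell-1)!}{2^{\ell+1}\,s!\,\mu^{(s+\ell+1)/2}}\;\sgn(C)\,C^\ell\,\varphi_{s,\ell}(a/\sqrt\mu).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $a^2<\mu$, then $M$ is elliptic. A loop around its fixed point can be pushed to the boundary, where the form vanishes. This proves (1), and it also shows that the integral over $\gamma_0$ is zero.

Now let $a^2>\mu$. The fixed points of $M$ are real, with product $-B/C$. If $BC<0$, they lie on the same side of $\gamma_0$, and $\gamma_0$ can be pushed to the boundary on the other side. This proves (2).

For (3), note that $BC>0$ implies $a^2>\mu$. Let $\rho_\pm=a\pm\sqrt{a^2-\mu}$ be the eigenvalues of $M$, and put
\[
F_r(a,\mu)=\frac{\rho_+^{-r}}{\sqrt{a^2-\mu}}=\mu^{-(r+1)/2}\varphi_r(a/\sqrt\mu).
\]
Suppose first that $\ell=0$. We have
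\[
\frac{d}{dw}\,\frac{z-w}{M(z,w)}=-\frac{M(z,z)}{M(z,w)^2},\qquad
\frac{d}{dw}\,\frac{w-z}{M(w,z)}=\frac{M(z,z)}{M(w,z)^2}.
\]
These identities evaluate the inner integrals in $\xi_1$ and $\xi_2$, and give
\[
\iota^*\eta_M(p_0)=-\frac1s\,\Re(R^s)\,\Im\frac{dz}{M(z,z)},\qquad R=\frac{z-\overline z}{M(z,\overline z)} .
\]
The polynomial $p_0$ is invariant under the diagonal $\SL_2(\R)$. So we may conjugate $M$ to $\mathrm{diag}(\rho_+,\rho_-)$, whose repelling fixed point is $0$. The repelling fixed point of $M$ lies to the left of $\gamma_0$ exactly when $C>0$. After conjugation, the path can therefore be deformed to $\sgn(C)$ times the arc $z=e^{it}$, $0\leq t\leq\pi$. On this arc,
\[
\Im\frac{dz}{M(z,z)}=\frac{dt}{\rho_+-\rho_-},\qquad R=\frac{1-\zeta}{\rho_+-\rho_-\zeta},\qquad\zeta=e^{-2it}.
\]
Since $R$ is holomorphic on $|\zeta|\leq1$, the mean value of $R^s$ is $\rho_+^{-s}$. Hence the integral equals $-\sgn(C)\frac{\pi}{2s}F_s(a,\mu)$, as claimed.

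This computation is valid for any real $\mu>0$. For general $\ell$ we apply it in weight $k-\ell$, with the polynomial $p_0$, and differentiate with respect to the entry $B$. We have
\[
M(z)^{-k}=\frac{(s-\ell)!}{s!}\,(-\partial_B)^\ell M(z)^{-(k-\ell)},
\]
and $-\partial_B=C\partial_\mu$ on functions of $a$ and $\mu=AD-BC$. So the integral equals
\[
-\frac{\pi\,(s-\ell-1)!}{2\,s!}\,\sgn(C)\,C^\ell\,\partial_\mu^\ell F_{s-\ell}(a,\mu).
\]
Finally, $F_r=-\partial_a(\rho_+^{-r}/r)$ and $F_{r+1}=2\partial_\mu(\rho_+^{-r}/r)$. Therefore $\partial_\mu F_r=-\frac12\partial_aF_{r+1}$, and
\[
\partial_\mu^\ell F_{s-\ell}=2^{-\ell}(-\partial_a)^\ell F_s=2^{-\ell}\mu^{-(s+\ell+1)/2}\varphi_{s,\ell}(a/\sqrt\mu).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm diagonal}
If $\beta$ satisfies \eqref{eq parity}, then
\[
\int_{\gamma_0}\iota^*\eta(p_0)=-\kappa\,\pi\,S(\Delta,\beta),\qquad
\kappa=\frac{2^{1-\ell}\,(s-\ell-1)!\,\Delta^{\ell/2}}{s!\,\mu^{(s+\ell+1)/2}} .
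\]
\end{theorem}

\begin{proof}
We first justify integrating term by term. Put $T=(A^2+D^2)^{1/2}$. For given $(a,b)$ there are $O((1+T)^\epsilon)$ terms, by \eqref{eq nondegenerate}. Hence only finitely many terms have $T^2<4\mu$, and each of them is integrable.

The other terms have no singularity on the imaginary axis. Let $M_y=\left(\begin{smallmatrix}A&B/y\\Cy&D\end{smallmatrix}\right)$. By \eqref{eq equivariance}, \eqref{eq norms} and Lemma~\ref{lem primitive}, the form $\iota^*\eta_M(p_0)$ at $z=iy$ is $O(y^{-\ell}\|M_y\|^{-k})\,dy/y$. Since $|B|,|C|\gg1$, the integral of its absolute value is
\[
\ll\int_0^\infty y^{-\ell}\,(T+y+y^{-1})^{-k}\,\frac{dy}{y}\ll T^{\ell-k+\epsilon}.
\]
As $k-\ell\geq3$, the sum over all $M$ converges.

The terms $M$ and $-M$ are equal, so we can apply Lemma~\ref{lem local}. Only the terms with $\alpha\delta>0$ contribute. By \eqref{eq parity}, the four choices of the signs of $a$ and $\alpha$ give the same contribution. Substituting $C=\alpha\sqrt\Delta$ gives the formula.
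\end{proof}

\section{Traces of special values as periods}\label{sec traces}

We keep the notation of Section~\ref{sec hilbert}. Let $Y=\Gamma_F\backslash\H^2$, and let $Y^*$ be the projective surface obtained by adding the cusps. Let $Z\subset Y$ be the image of the discs $H_M$ with $M\in\mathcal V_\mu$ and $\beta(M)\neq0$. By Lemma~\ref{lem decay}, it is a compact curve. By a \emph{modular curve} on $Y$ we mean the image of $g\,\iota(\H)$ for some $g\in\SL_2(F)$.

The surface $Y^*$, the curve $Z$ and the modular curves are defined over $\Qbar$. So is the universal abelian surface $\mathcal A\to Y$, whose fibres are $\C^2/(\mathcal O_Fz+\mathcal O_F)$. We refer to \cite{vdG} for these facts.

\subsection{The sums $S(\Delta,\beta)$ as integrals over chains}

Let $\W\subset\W_\R$ be the subspace of polynomials with coefficients in $F$. It defines a local system on $Y$. The forms $\omega_\Phi$ and $\eta$ descend to forms on $Y\setminus Z$ with values in the (complexified) dual system.

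Consider semi-algebraic triangulations of $Y^*$ in which the cusps are vertices and $Z$ is a subcomplex. A \emph{semi-algebraic chain} is a finite sum of terms $\sigma\otimes p$. Here $p\in\W$, and $\sigma$ is a lift to $\H^2$ of an oriented open simplex whose closure does not meet $Z$. We identify $g\sigma\otimes p$ with $\sigma\otimes(p|g)$ for $g\in\Gamma_F$, and we omit the cusps when forming boundaries. For a sufficiently fine triangulation, these chains compute $H_*(Y\setminus Z,U;\W)$, where $U$ is a union of small punctured neighbourhoods of the cusps.

\begin{lemma}\label{lem stokes}
For every semi-algebraic $2$-chain $\Sigma$, the integrals below converge absolutely and
\[
\int_{\partial\Sigma}\eta=\Im\int_\Sigma\omega_\Phi .
\]
\end{lemma}

\begin{proof}
The restriction of $\H^2\to Y$ to a Siegel set is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$ by \cite{KUY}. Hence the preimage of a simplex in a Siegel set is definable. It therefore has finitely many connected components, so only finitely many polynomials occur on it. Also, its part with $y\leq T$ has Euclidean area, or length, $O(T^2)$. Together with Lemma~\ref{lem decay}, this gives absolute convergence.

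Let $\rho_T$ be a compactly supported cut-off function on $Y$, given near each cusp by a fixed function of $y_1y_2/T$. Apply Stokes' theorem to $\rho_T\eta$ and use \eqref{eq exact}. By the same estimates, the integral of $d\rho_T\wedge\eta$ tends to zero as $T\to\infty$.
\end{proof}

\begin{theorem}\label{thm stokes}
Suppose that $\beta$ satisfies \eqref{eq parity}. There is a semi-algebraic $2$-chain $\Sigma$, with boundary on modular curves, such that
\[
\pi\,S(\Delta,\beta)=-\kappa^{-1}\,\Im\int_\Sigma\omega_\Phi .
\]
\end{theorem}

\begin{proof}
The form $\iota^*\eta(p_0)$ is closed and decays rapidly at the cusps. We may therefore deform $\gamma_0$, without changing the integral, so that its image in $Y^*$ is a semi-algebraic path avoiding $Z$. We regard $\gamma_0\otimes p_0$ as a relative cycle on $Y$.

We claim that its class in $H_1(Y,U;\W)$ vanishes. Consider the exact sequence
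\[
H_1(Y;\W)\longrightarrow H_1(Y,U;\W)\longrightarrow H_0(U;\W).
\]
The first cohomology of an irreducible lattice in $\SL_2(\R)^2$ with coefficients in any finite-dimensional real representation is zero \cite[Chapter~IX]{Ma}. By duality, the group on the left vanishes.

The group on the right is a sum of spaces of coinvariants of $\W$ under the stabilizers of the cusps. The translations in $\Gamma_F$ are Zariski dense in the group of all translations of $\H^2$. So a polynomial maps to zero in the coinvariants at $\infty$ if its coefficient of $(z_1z_2)^{k-2}$ vanishes. Similarly, it maps to zero at the cusp $0$ if its constant term vanishes. The polynomial $p_0$ has both properties, since $1\leq k-2-\ell<2k-4$. This proves the claim.

Choose a relative $2$-chain with boundary $\gamma_0\otimes p_0$ that meets $Z$ transversally in finitely many smooth points. Remove small discs around these points. This shows that, in $H_1(Y\setminus Z,U;\W)$,
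\[
[\gamma_0\otimes p_0]=\sum_{i=1}^r[\gamma_i\otimes p_i],
\]
where $p_i\in\W$ and each $\gamma_i$ is a small loop around a component of $Z$.

Any two such loops around the same component are freely homotopic in $Y\setminus Z$, up to orientation. Since $\SL_2(F)$ is dense in $\SL_2(\R)^2$, each component is met transversally, at a smooth point of $Z$, by a branch of some modular curve. We may thus take each $\gamma_i$ to be a small semi-algebraic loop on such a branch. Then $\int_{\gamma_i}\eta(p_i)=0$. For the terms that are singular inside the loop, this follows from Lemma~\ref{lem local}(1) and \eqref{eq equivariance}. All other terms restrict to closed smooth forms on the disc bounded by the loop.

Now choose a semi-algebraic chain $\Sigma$ with $\partial\Sigma=\gamma_0\otimes p_0-\sum_i\gamma_i\otimes p_i$. The result follows from Lemma~\ref{lem stokes} and Theorem~\ref{thm diagonal}.
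\end{proof}

\subsection{The periods of $\Phi$}

Let $\mathcal R$ be the space of meromorphic Hilbert modular forms of weight $k$ for $\Gamma_F$ that vanish at the cusps, have poles of order at most $k$ along $Z$, and are holomorphic elsewhere. It contains $\Phi$.

\begin{proposition}\label{prop unique}
The form $\Phi$ is the unique $f\in\mathcal R$ with the following two properties.
\begin{enumerate}
\item The difference $f-\Phi$ is holomorphic.
\item We have $\Im\int_\Xi\omega_f=0$ for every compact $2$-cycle $\Xi$ in $Y\setminus Z$ with coefficients in $\W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq exact}, $\Phi$ satisfies (2). So we must show that a holomorphic cusp form $f$ satisfying (2) is zero.

The class of $\Im\omega_f$ in $H^2(Y;\W_\R^\vee)$ restricts to zero on $Y\setminus Z$. Hence it is Poincar\'e dual to a $2$-cycle supported on the compact curve $Z$.

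Near $\infty$, the form $\omega_f(p)$ has the primitive
\[
-\Big(\int_{z_1}^{i\infty}f(w,z_2)p(w,z_2)\,dw\Big)dz_2 .
\]
It decays exponentially and is equivariant under the stabilizer of $\infty$. The same holds at the other cusps. Cutting off these primitives, we can subtract an exact form from $\overline{\omega_f}$ to obtain a closed form $\omega'$ of compact support which equals $\overline{\omega_f}$ near $Z$. A form of type $(0,2)$ vanishes on a complex curve, so $\omega'$ restricts to zero on $Z$.

We use the invariant pairing on $\W_\R^\vee$ for which the evaluations at $z$ and $w$ pair to $(z_1-w_1)^{k-2}(z_2-w_2)^{k-2}$. Then
\[
0=\int_Y\langle\Im\omega_f\wedge\omega'\rangle=\int_Y\langle\Im\omega_f\wedge\overline{\omega_f}\rangle=\frac1{2i}\int_Y\langle\omega_f\wedge\overline{\omega_f}\rangle .
\]
The last integral is a non-zero multiple of the squared Petersson norm of $f$. Thus $f=0$.
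\end{proof}

Let $\mathcal A^{k-2}$ be the fibre power of $\mathcal A$ over $Y$, with fibre coordinates $(u_{1,r},u_{2,r})$ for $1\leq r\leq k-2$. Choose a smooth projective compactification $\overline{\mathcal A}$ of it over $\Qbar$ that maps to $Y^*$. To $f\in\mathcal R$ we attach the form of top degree
\[
\widetilde\omega_f=f(z)\,dz_1\wedge dz_2\wedge\bigwedge_{r=1}^{k-2}du_{1,r}\wedge du_{2,r} .
\]
A holomorphic form of top degree extends across a divisor exactly when it is locally square-integrable. Over a cusp, this holds exactly when $f$ vanishes there. So $f\mapsto\widetilde\omega_f$ identifies $\mathcal R$ with the space of forms of top degree on $\overline{\mathcal A}$ whose poles lie over $Z$ and have order at most $k$. In particular, $\mathcal R$ is finite-dimensional. We fix a basis $f_1,\dots,f_d$ such that each $\widetilde\omega_{f_i}$ is defined over $\Qbar$.

\begin{lemma}\label{lem algebraic}
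For every semi-algebraic $2$-chain $\Sigma$, the integral $\int_\Sigma\omega_{f_i}$ is a period.
\end{lemma}

\begin{proof}
The integrals of $du_1\wedge du_2$ over the $2$-cycles of a fibre of $\mathcal A$, with coefficients in $F$, are the $F$-linear combinations of $1,z_1,z_2,z_1z_2$. Hence every $p\in\W$ is the integral of $\bigwedge_r du_{1,r}\wedge du_{2,r}$ over a flat family of cycles in the fibres of $\mathcal A^{k-2}$, with coefficients in $F$.

By Hardt's triviality theorem, we can subdivide $\Sigma$ so that $\mathcal A^{k-2}$ is semi-algebraically trivial over each open simplex $\sigma$. Then $\int_\sigma\omega_{f_i}(p)$ is an $F$-linear combination of integrals of $\widetilde\omega_{f_i}$ over semi-algebraic sets. Their closures in $\overline{\mathcal A}$ are compact and avoid the poles. The claim follows from Section~\ref{sec periods}.
\end{proof}

\begin{theorem}\label{thm periods}
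We have $\Phi=\sum_it_if_i$ with $t_i\in\Per$. Consequently, $\int_\Sigma\omega_\Phi\in\Per$ for every semi-algebraic $2$-chain $\Sigma$.
\end{theorem}

\begin{proof}
We translate the two conditions of Proposition~\ref{prop unique}, for $f=\sum t_if_i$, into linear equations in the $t_i$.

On each component of $Z$, choose a $\Qbar$-point that is smooth on $Z$. Condition (1) holds if and only if $f-\Phi$ is regular at these points. Fix one of them, a lift of it to $\H^2$, and algebraic local coordinates $v=(v_1,v_2)$ over $\Qbar$ centred at it. Exactly one of the polar discs $H_M$ passes through the lift, and $\Phi-2\beta(M)M(z)^{-k}$ is regular there.

Consider the periods of a local frame of $H^1_{\mathrm{dR}}(\mathcal A/Y)$ defined over $\Qbar$. They solve the Gauss--Manin system, which is defined over $\Qbar$ and regular at $v=0$. Their values at $v=0$ lie in $\Per$. Hence they belong to $\Per[[v]]$.

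Let $w_1\,du_1$ and $w_2\,du_2$ be algebraic local generators of the two eigenlines of $F$ in the Hodge bundle. The functions $w_j$ and $w_jz_j$ are their periods over cycles with coefficients in $F$, and $w_j(0)\neq0$. So $w_j$, $z_j$ and $M(z)$ lie in $\Per[[v]]$. Since $\widetilde\omega_{f_i}$ is defined over $\Qbar$, we have
\[
f_i=r_i\cdot(w_1w_2)^{k-2}\,\det\Big(\frac{\partial z}{\partial v}\Big)^{-1}
\]
with a rational function $r_i$ on $Y$ defined over $\Qbar$. As $M(z)^kf_i$ is regular, it also lies in $\Per[[v]]$. Regularity of $f-\Phi$ at our point now means that
\[
\sum_it_i\,M(z)^kf_i\equiv2\beta(M)\pmod{M(z)^k\,\C[[v]]}.
\]
This is a system of linear equations with coefficients in $\Per$.

In condition (2) we may take $\Xi$ to be semi-algebraic. By Lemma~\ref{lem algebraic}, this condition is a system of linear equations in $\Re t_i$ and $\Im t_i$ with coefficients in $\Per\cap\R$.

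Altogether we have a linear system over the field $\Per\cap\R$ in $2d$ unknowns. By Proposition~\ref{prop unique}, it has exactly one real solution. This solution is therefore defined over $\Per\cap\R$. The last assertion follows from Lemma~\ref{lem algebraic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Theorems~\ref{thm reduction} and~\ref{thm stokes} give \eqref{eq main} and part (2), because $\kappa$ is a non-zero algebraic number. Part (1) follows from Lemma~\ref{lem decay} and Proposition~\ref{prop unique}. Part (3) is Theorem~\ref{thm periods}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm bianchi} and Corollary~\ref{cor picard}]
Apply Theorem~\ref{thm main} with $\ell=0$ and
\[
X_0=\begin{pmatrix}r^2+|z|^2&z\\ \overline z&1\end{pmatrix}.
\]
Then $\mu=m/r^2$, which is not a square by assumption. This proves the theorem. For the Picard group, the traces with $m=1$ and $m=\frac12$ are $\frac14G_s(j,P)$ and $\frac1{12}G_s\big(\frac{1+i}{2}+\frac{\sqrt2}{2}j,P\big)$. This proves the corollary.
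\end{proof}

\subsection{Example: the Picard group and the field $\Q(\sqrt3)$}\label{sec example}

Take $K=\Q(i)$, $m=\frac12$ and $P=j$, so that $\ell=0$ and $\mu=\frac12$. Let $s\geq2$ be even. The elements of $L_{1/2}^+$ are the matrices
\[
\frac12\begin{pmatrix}t+n_1&n_2+in_3\\ n_2-in_3&t-n_1\end{pmatrix},\qquad n_1^2+n_2^2+n_3^2=t^2-2,
\]
with integers $t>0$ and $n_1,n_2,n_3$ such that $n_1\equiv t\pmod2$.

There are no solutions for odd $t$, since then $t^2-2\equiv7\pmod8$. For even $t$, exactly one of the three squares is even. Writing $r_3(n)$ for the number of representations of $n$ as a sum of three squares, we obtain
\[
\tr_{1/2}\big(G_s(\,\cdot\,,j)\big)=\frac\pi3\sum_{t\geq2}r_3(t^2-2)\,\varphi_s(t/\sqrt2).
\]

The number $\Delta=3$ is admissible, because $(2,3)_3=-1$. Let $\zeta$ be a primitive cube root of unity, and put $u=n_1+n_2+n_3$ and $w=n_1+n_2\zeta+n_3\zeta^2$. This identifies $\Z^3$ with the set of pairs $(u,w)\in\Z\times\Z[\zeta]$ with $w\equiv u\pmod{\sqrt{-3}}$, and
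\[
3(n_1^2+n_2^2+n_3^2)=u^2+2|w|^2 .
\]
There are $6\sum_{d\mid n}\big(\frac d3\big)$ elements of $\Z[\zeta]$ of norm $n>0$. Suppose that $u^2+2n$ is divisible by $3$. If $3\mid u$, all of these elements satisfy the congruence, and otherwise half of them do. Hence
\[
\frac13\,r_3(t^2-2)=\sum_{\substack{u^2+2de=3t^2-6\\ d,e>0}}c(u)\Big(\frac d3\Big),\qquad
c(u)=\begin{cases}2,&\text{if }3\mid u,\\ 1,&\text{otherwise.}\end{cases}
\]

Define $\beta(t/2,\,u/6,\,d,\,e/6)=c(u)\big(\frac d3\big)$ for integers $t,u,d,e$, and let $\beta$ vanish elsewhere. Then $\beta$ satisfies \eqref{eq parity}, and the trace equals $\pi S(3,\beta)$. Here $\kappa=2^{(s+3)/2}/s$. So Theorem~\ref{thm stokes} gives the formula of Example~\ref{ex intro}, where $\Phi$ is the form of weight $s+1$ over $\Q(\sqrt3)$ attached to $\beta$.

\begin{thebibliography}{ADKS}

\bibitem[ABS]{ABS} C.~Alfes, J.~H.~Bruinier and M.~Schwagenscheidt, \emph{Harmonic weak Maass forms and periods II}, Math. Ann. (2025).

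\bibitem[ADKS]{ADKS} C.~Alfes, B.~Depouilly, P.~Kiefer and M.~Schwagenscheidt, \emph{Cycle integrals of meromorphic Hilbert modular forms}, arXiv:2406.03465.

\bibitem[AFHI]{AFHI} C.~Alfes, J.~Funke, S.~Herrero and \"O.~Imamo\=glu, \emph{Traces of Green's functions on $\H^q$ over point-hypersurface pairs}, arXiv:2610.32825.

\bibitem[BG]{BG} L.~Borisov and P.~Gunnells, \emph{Toric modular forms and nonvanishing of $L$-functions}, J. Reine Angew. Math. 539 (2001).

\bibitem[BF]{BF} F.~Brown and T.~J.~Fonseca, \emph{Single-valued periods of meromorphic modular forms and a motivic interpretation of the Gross--Zagier conjecture}, arXiv:2508.04844.

\bibitem[Br]{Br} J.~H.~Bruinier, \emph{Harmonic Maass forms and periods}, Math. Ann. 357 (2013).

\bibitem[BLY]{BLY} J.~H.~Bruinier, Y.~Li and T.~Yang, \emph{Deformations of theta integrals and a conjecture of Gross--Zagier}, Forum Math. Sigma 13 (2025).

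\bibitem[Ci]{Ci} B.~Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. 91 (1983).

\bibitem[De]{De} B.~Depouilly, \emph{On the divisibility properties of the Fourier coefficients of meromorphic Hilbert modular forms}, arXiv:2411.00701.

\bibitem[FM]{FM} J.~Funke and J.~Millson, \emph{The geometric theta correspondence for Hilbert modular surfaces}, Duke Math. J. 163 (2014).

\bibitem[vdG]{vdG} G.~van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[GKZ]{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series II}, Math. Ann. 278 (1987).

\bibitem[GZ]{GZ} B.~Gross and D.~Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986).

\bibitem[He]{He} E.~Hecke, \emph{Theorie der Eisensteinschen Reihen h\"oherer Stufe und ihre Anwendung auf Funktionentheorie und Arithmetik}, Abh. Math. Sem. Univ. Hamburg 5 (1927).

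\bibitem[HIPS]{HIPS} S.~Herrero, \"O.~Imamo\=glu, A.-M.~von Pippich and M.~Schwagenscheidt, \emph{Special values of Green's functions on hyperbolic $3$-space}, arXiv preprint, May 2024.

\bibitem[HM]{HM} A.~Huber and S.~M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.

\bibitem[Ki]{Ki} P.~Kiefer, \emph{Locally and polar harmonic Maass forms for orthogonal groups of signature $(2,n)$}, arXiv:2503.15123.

\bibitem[KUY]{KUY} B.~Klingler, E.~Ullmo and A.~Yafaev, \emph{The hyperbolic Ax--Lindemann--Weierstrass conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. 123 (2016).

\bibitem[KZ]{KZ} M.~Kontsevich and D.~Zagier, \emph{Periods}, in: Mathematics unlimited -- 2001 and beyond, Springer, 2001.

\bibitem[Li]{Li} Y.~Li, \emph{Algebraicity of higher Green functions at a CM point}, Invent. Math. 234 (2023).

\bibitem[Ma]{Ma} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

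\bibitem[Ro]{Ro} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984).

\bibitem[Sh]{Sh} G.~Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. 97 (1973).

\bibitem[Shi]{Shi} T.~Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975).

\bibitem[Wa]{Wa} J.-L.~Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980).

\bibitem[Za]{Za} D.~Zagier, \emph{Modular forms associated to real quadratic fields}, Invent. Math. 30 (1975).

\bibitem[Ze]{Ze} S.~Zemel, \emph{A Gross--Kohnen--Zagier type theorem for higher-codimensional Heegner cycles}, Res. Number Theory 1 (2015).

\end{thebibliography}

\end{document}
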